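\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}[section]
\numberwithin{equation}{section}

\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\vu}{\vec u}
\newcommand{\one}{\mathbf{1}}
\newcommand{\be}{\mathbf{e}}
\DeclareMathOperator{\supp}{supp}

\title[Large time asymptotics of Klein--Gordon type equations]{A short proof of the large time decomposition for Klein--Gordon type equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Soffer and Wu on bounded solutions of Klein--Gordon equations with general interactions. The free channel wave operator exists, and for localized interactions the solution splits asymptotically into a free wave and a weakly localized part. The proof uses Duhamel's formula and one elementary half-space estimate for the free flow. The non-localized case uses the classical dispersive estimate instead. No propagation observables are needed. The argument covers every decay rate $\sigma>1$ of the interaction and confines the weakly localized part to $|x|\le t^{\max\{1/2,1/\sigma\}}\log t$.
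\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setup}
Let $n\ge1$, $\jap{x}:=\sqrt{1+|x|^2}$ and $p:=-i\nabla_x$. The equation under study is
\begin{equation}\tag{KG}\label{KG}
(\square+1)u=N(u,x,t)\,u=:f(t),\qquad (x,t)\in\R^n\times[0,\infty),
\end{equation}
where $\square=\partial_t^2-\Delta_x$. The pair $\vu(t)=(u(t),\dot u(t))$ takes values in $\Hi:=H^1(\R^n)\times L^2(\R^n)$, normed by
\[
\|\vu\|_\Hi^2:=\|\jap{p}u_1\|^2+\|u_2\|^2 .
\]
Here and below $\|\cdot\|$ is the $L^2$ norm, or the operator norm on $L^2$. The free evolution $U_0(t,s)$ is unitary on $\Hi$, and a solution is understood to satisfy Duhamel's formula. We write $X\lesssim Y$ for $X\le CY$, where $C$ may depend on $n$, on the fixed exponents and on the fixed cut-off functions, but never on time.

\subsection{Assumptions and examples}
The hypotheses are those of Soffer and Wu \cite{SW-KG}. The first is always in force, together with one of the other two.

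\begin{assumption}\label{asp:global}
The solution is global and $E:=\sup_{t\ge0}\|\vu(t)\|_\Hi<\infty$.
\end{assumption}

\begin{assumption}[Local interactions]\label{asp:local}
There is $\sigma>1$ such that
\[
E_u:=\sup_{t\ge0}\|\jap{x}^\sigma f(t)\|<\infty .
\]
\end{assumption}

\begin{assumption}[Non-local interactions]\label{asp:nonlocal}
The dimension is $n\ge3$ and
\[
E_1:=\sup_{t\ge0}\|f(t)\|_{L^1}<\infty .
\]
\end{assumption}

Decaying time-dependent potentials are local interactions. Moving potentials and power nonlinearities give non-local ones; see Section~\ref{sec:examples}.

\subsection{Free channel wave operators}
Fix smooth real functions $F_c,F_1$ on $\R$ that vanish on $(-\infty,1/2]$ and equal $1$ on $[1,\infty)$. For $\alpha,\beta>0$ and $t\ge1$ let
\[
F_\alpha(t):=\chi_t(x)\,m_t(p),\qquad \chi_t(x):=1-F_c(|x|/t^\alpha),
\]
where
\[
m_t(\xi):=
\begin{cases}
F_1(t^\beta|\xi|)\bigl(1-F_1(|\xi|/t^\beta)\bigr)&\text{in the local case},\\
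1-F_1(|\xi|/t^\beta)&\text{in the non-local case}.
\end{cases}
\]
An operator $A$ on $L^2$ induces the operator
\[
\mathcal D(A):=\begin{pmatrix}\jap{p}^{-1}A\jap{p}&0\\0&A\end{pmatrix}
\]
on $\Hi$. The free channel wave operator of \cite{SW-KG} is the norm limit
\begin{equation}\label{eq:Omega}
\Omega_\alpha^*\vu(0):=\lim_{t\to\infty}\mathcal D(F_\alpha(t))\,U_0(0,t)\vu(t)\qquad\text{in }\Hi .
\end{equation}

\subsection{Main results}
We prove the three main theorems of \cite{SW-KG}, the last two in a slightly stronger form.

\begin{theorem}[Local interactions]\label{thm1}
Suppose that Assumptions~\ref{asp:global} and~\ref{asp:local} hold. The limit \eqref{eq:Omega} exists whenever $0<\alpha<1$ and $0<\beta<\min\{1-\alpha,1-1/\sigma\}$. It is the weak limit of $U_0(0,t)\vu(t)$, and so does not depend on $(\alpha,\beta)$.
\end{theorem}

\begin{theorem}[Non-local interactions]\label{thm2}
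Suppose that Assumptions~\ref{asp:global} and~\ref{asp:nonlocal} hold. The limit \eqref{eq:Omega} exists whenever $\alpha,\beta>0$ and $n\alpha+(n+2)\beta<n-2$. It is the weak limit of $U_0(0,t)\vu(t)$, and so does not depend on $(\alpha,\beta)$.
\end{theorem}

The range in \cite{SW-KG} is $n\alpha+(n+3)\beta<n-2$, which is contained in this one. For the third theorem, set
\[
\mu:=\max\{\tfrac12,\tfrac1\sigma\},\qquad R(t):=t^\mu\log t,\qquad \mathcal X:=\mathcal D(\jap{x}).
\]

\begin{theorem}\label{thm3}
Suppose that Assumptions~\ref{asp:global} and~\ref{asp:local} hold. For $t\ge1$ define
\[
\vu_{wlc}(t):=\mathcal D(\one_{|x|\le R(t)})\bigl(\vu(t)-U_0(t,0)\Omega_\alpha^*\vu(0)\bigr).
\]
Then
\begin{equation}\label{eq:limit}
\lim_{t\to\infty}\|\vu(t)-U_0(t,0)\Omega_\alpha^*\vu(0)-\vu_{wlc}(t)\|_\Hi=0,
\end{equation}
and for all $M\ge0$ and $t\ge1$,
\begin{equation}\label{eq:moments}
(\vu_{wlc}(t),\mathcal X^M\vu_{wlc}(t))_\Hi\le4E^2\jap{R(t)}^M .
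\end{equation}
\end{theorem}

For every $\epsilon>0$ we have $\jap{R(t)}\le t^\mu(1+\log t)\le(1+1/\epsilon)t^{\mu+\epsilon}$. Thus \eqref{eq:moments} implies the sub-ballistic bound of \cite{SW-KG},
\[
(\vu_{wlc}(t),\mathcal X^M\vu_{wlc}(t))_\Hi\le C\max\{t^{M(1/2+\epsilon)},t^{M(1/\sigma+\epsilon)}\},
\]
with one function $\vu_{wlc}$ for all $\epsilon$ and $M$. One can take $C=4E^2(1+1/\epsilon)^M$ for all $t\ge1$, and $C=4E^2$ as soon as $1+\log t\le t^\epsilon$.

\subsection{The background}
Decompositions of large solutions into a free wave and a weakly bound remainder were obtained for nonlinear Schr\"odinger equations by Tao \cite{T1,T2}. Liu and Soffer \cite{LS} treated general interactions with radial data. Soffer and Wu removed the radial symmetry \cite{SW-S} and then passed to the Klein--Gordon equation \cite{SW-KG}. The wave equation is studied in \cite{MSW}.

In \cite{SW-KG} the limit \eqref{eq:Omega} is constructed by differentiating in time. The derivatives of the cut-offs are controlled by two families of propagation observables and by commutator estimates. The remainder is then split into forward, backward and slow waves. Their analysis takes three further estimates for the free flow, proved by non-stationary phase on a lattice decomposition of phase space.

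Two changes shorten this. First, we take a weak limit point of $U_0(0,t)\vu(t)$ as the candidate for the free wave, and keep the cut-off $F_\alpha(t)$ \emph{frozen} while integrating the equation from $t$ to infinity. No cut-off is differentiated in time, so the propagation observables and their commutator estimates disappear. Second, a single inequality, Lemma~\ref{lem:half}, replaces all the weighted estimates for the free flow. It applies to forward, backward and slow waves alike, uniformly up to infinite frequency. The proof in \cite{SW-KG} uses $\alpha>\beta$ in the commutator step, states its final error estimates for $\sigma>2$, and truncates at a radius depending on $\epsilon$. These restrictions do not arise here.

The individual devices are known. Defining the radiation as a weak limit, and representing the remainder by Duhamel integrals over both the past and the future, is Tao's approach \cite{T1,T2}. Treating incoming and outgoing waves in opposite time directions goes back to Enss \cite{Enss}. The two are combined in \cite{T1,SW-S,SW-KG}, and in one dimension by Soffer and Stewart \cite{SoSt,StSo}. Section~\ref{sec:weak} follows this scheme. To the best of our recollection, coordinate half-spaces were also used in an early version of \cite{SW-S}. Lemma~\ref{lem:half} rests on the exponential conjugation of Combes and Thomas \cite{CT}, which yields maximal velocity bounds in \cite{SiW,BFG}. To accommodate a momentum cut-off we combine it with the Taylor polynomial form of an almost analytic extension, as in \cite{Dav}. The iterated convolutions in Section~\ref{sec:weak} are the classical ones of \cite[\S\S1.3--1.4]{Hor}.

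The only result used without proof is the dispersive estimate \eqref{eq:disp}, and it enters only Theorem~\ref{thm2}.

\section{Preliminaries}

\subsection{The dispersive estimate and Duhamel's formula}
Write $\omega:=\jap{p}$, and let $v(\xi):=\xi/\jap{\xi}$ be the group velocity. If $\Lambda\ge1$, $s\neq0$, and $\phi\in L^1(\R^n)$ has Fourier support in $|\xi|\le\Lambda$, then
\begin{equation}\label{eq:disp}
\|e^{is\omega}\phi\|_{L^\infty}\lesssim\Lambda^{(n+2)/2}|s|^{-n/2}\|\phi\|_{L^1}.
\end{equation}
This classical bound is \cite[Theorem~1(a),(c)]{GPW} for the phase $\sqrt{1+|\xi|^2}$, summed over the dyadic frequencies up to $\Lambda$.

From now on we regard $f$ as a given source. The equation $(\square+1)u=f$ is linear with real coefficients, and $U_0$, $F_\alpha(t)$ and $\one_{|x|\le R(t)}$ commute with complex conjugation. Hence the limits in our theorems can be proved for the real and imaginary parts separately, and we assume that $u$ and $f$ are real.

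The map $\vu\mapsto\omega u_1+iu_2$ is a real-linear isometry from the real pairs in $\Hi$ onto $L^2(\R^n;\mathbb C)$. It turns $U_0(t,0)$ into $e^{-it\omega}$, and $\mathcal D(A)$ into $A$ for the cut-offs $A$ just listed. Put
\[
w(t):=\omega u(t)+i\dot u(t),\qquad h(t):=e^{it\omega}w(t).
\]
Then $\partial_tw=-i\omega w+if$, so
\begin{equation}\label{eq:duhamel}
h(t_2)-h(t_1)=i\int_{t_1}^{t_2}e^{is\omega}f(s)\,ds .
\end{equation}
The integral is taken in $L^2$ in the local case, and in $H^{-n}\supset L^1$ in the non-local case.

Since $\|h(t)\|\le E$, there are times $T_j\to\infty$ such that $h(T_j)$ converges weakly in $L^2$. Fix any such sequence, call the limit $h_+$, and set
\[
r(t):=w(t)-e^{-it\omega}h_+=e^{-it\omega}\bigl(h(t)-h_+\bigr).
\]

\begin{lemma}\label{lem:duhamel}
Let $K$ be a bounded operator on $L^2$. In the non-local case, suppose also that $K$ is bounded from $H^{-n}$ to $L^2$. Then for $t\ge0$,
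\begin{align}
\|Kr(t)\|&\le\int_t^\infty\|Ke^{i(s-t)\omega}f(s)\|\,ds,\label{eq:future}\\
\|Kr(t)\|&\le\|Ke^{-it\omega}r(0)\|+\int_0^t\|Ke^{i(s-t)\omega}f(s)\|\,ds.\label{eq:past}
\end{align}
\end{lemma}

\begin{proof}
Apply $Ke^{-it\omega}$ to \eqref{eq:duhamel}. The choice $(t_1,t_2)=(0,t)$ gives \eqref{eq:past}. For \eqref{eq:future}, take $(t_1,t_2)=(t,T_j)$, let $j\to\infty$, and use the weak lower semicontinuity of the norm.
\end{proof}

\subsection{A propagation estimate for half-spaces}
The next lemma says that a wave which starts in a half-space, and whose velocity does not carry it back, stays away from the origin.

\begin{lemma}[Half-space estimate]\label{lem:half}
Let $\nu\in\R^n$ be a unit vector, $a,s\in\R$ and $\rho,\sigma>0$. Let $k\ge1$ be an integer and $L\ge2k$. Suppose that $m\in C^\infty(\R^n)$ satisfies $|(\nu\cdot\nabla)^jm|\le L^j$ for $0\le j\le k$, and that
\begin{equation}\label{eq:sep}
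a+\theta s\,\nu\cdot v(\xi)\ge2\rho\qquad\text{for all }\xi\in\supp m\text{ and }\theta\in[1,2].
\end{equation}
Then
\[
\|\one_{\nu\cdot x\ge a}\,m(p)\,e^{is\omega}\jap{x}^{-\sigma}\|\le\rho^{-\sigma}+2(L/\rho)^k .
\]
\end{lemma}

\begin{proof}
Rotate so that $\nu=\be_1$. On $\{x_1>\rho\}$ the weight is at most $\rho^{-\sigma}$, which accounts for the first term. It remains to show that
\begin{equation}\label{eq:goal}
|(\psi,m(p)e^{is\omega}\phi)|\le2(L/\rho)^k
\end{equation}
for $L^2$-normalized $\psi,\phi\in C_c^\infty$ supported in $\{x_1\ge a\}$ and $\{x_1\le\rho\}$, respectively.

For $0\le\eta\le1/2$ continue the dispersion relation in the variable $\xi_1$:
\[
\omega_\eta(\xi):=\sqrt{\jap{\xi}^2+2i\eta\xi_1-\eta^2}=:P+iQ,\qquad P>0.
\]
We have $P^2-Q^2=\jap{\xi}^2-\eta^2$ and $P^2+Q^2\le\jap{\xi}^2+\eta^2$, so $\jap{\xi}/2\le P\le\jap{\xi}$. Since $PQ=\eta\xi_1$, it follows that $Q=\eta\theta v_1(\xi)$ with $\theta=\jap{\xi}/P\in[1,2]$. Thus \eqref{eq:sep} gives, for $\xi\in\supp m$,
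\begin{equation}\label{eq:gain}
\|e^{-\eta x_1}\psi\|\,\|e^{\eta x_1}\phi\|\,|e^{is\omega_\eta(\xi)}|
\le e^{\eta(\rho-a-\theta sv_1(\xi))}\le e^{-\eta\rho}.
\end{equation}

Continue $m$ by its Taylor polynomial, and define
\[
A_\eta:=e^{is\omega_\eta}\sum_{j=0}^{k-1}\frac{(i\eta)^j}{j!}\,\partial_1^jm,
\qquad
Y(\eta):=\bigl(e^{-\eta x_1}\psi,\;A_\eta(p)\,e^{\eta x_1}\phi\bigr).
\]
The left side of \eqref{eq:goal} is $|Y(0)|$. The symbols $A_\eta$, $\partial_\eta A_\eta$ and $\partial_1A_\eta$ are bounded uniformly in $\eta$, and $[x_1,A_\eta(p)]=i(\partial_1A_\eta)(p)$. Therefore $Y'(\eta)$ is given by the same expression as $Y(\eta)$, with $A_\eta$ replaced by
\[
(\partial_\eta-i\partial_1)A_\eta=-i\,e^{is\omega_\eta}\frac{(i\eta)^{k-1}}{(k-1)!}\,\partial_1^km .
\]
Here we used that $\omega_\eta$ is holomorphic in $\xi_1+i\eta$ and that the sum telescopes. All these symbols are supported in $\supp m$, so Plancherel's theorem and \eqref{eq:gain} give
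\[
|Y(\eta)|\le e^{\eta(L-\rho)},\qquad
|Y'(\eta)|\le L^k\frac{\eta^{k-1}}{(k-1)!}\,e^{-\eta\rho}.
\]
The last bound has integral $(L/\rho)^k$ over $(0,\infty)$. Integrating $Y'$ from $0$ to $k/L\le1/2$, we obtain
\[
|Y(0)|\le e^{k(1-\rho/L)}+(L/\rho)^k\le2(L/\rho)^k,
\]
because $e^{1-y}\le1/y$ for $y>0$.
\end{proof}

\section{Proof of the existence of the wave operators}

In both cases we shall prove that
\begin{equation}\label{eq:claim}
\|F_\alpha(t)(h(t)-h_+)\|\to0\qquad\text{as }t\to\infty .
\end{equation}
This suffices. Indeed, $\chi_t$ and $m_t$ are uniformly bounded and tend to $1$ almost everywhere, so $F_\alpha(t)\to I$ strongly. Hence \eqref{eq:claim} gives $F_\alpha(t)h(t)\to h_+$ in norm, and the limit \eqref{eq:Omega} exists. Since $h_+$ was an arbitrary weak limit point of $h$, there is only one such point, and $h(t)\rightharpoonup h_+$.

We use \eqref{eq:future} with $K=Ae^{it\omega}$, which reads
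\begin{equation}\label{eq:frozen}
\|A(h(t)-h_+)\|\le\int_t^\infty\|Ae^{is\omega}f(s)\|\,ds .
\end{equation}
The operator $A$ may depend on $t$, but it does not depend on $s$.

\begin{proof}[Proof of Theorem~\ref{thm1}]
As $\alpha+\beta<1$, we have $\min\{\alpha,\beta\}<1/2$. So we can choose $\gamma$ with
\[
\min\{\alpha,\beta\}<\gamma<\min\{\tfrac12,\,1-\alpha,\,1-\tfrac1\sigma\}.
\]
Let $\{\zeta_\nu\}$, indexed by $\nu\in\{\pm\be_1,\dots,\pm\be_n\}$, be a smooth partition of unity on the unit sphere, with $\zeta_\nu$ supported in $\{y:\nu\cdot y\ge1/(2\sqrt n)\}$. Split
\[
m_t=m_{t,0}+\sum_\nu m_{t,\nu},\qquad
m_{t,\nu}(\xi):=m_t(\xi)F_1(t^\gamma|\xi|)\,\zeta_\nu(\xi/|\xi|).
\]

\emph{Low frequencies.} The symbol $m_{t,0}$ is supported in $t^{-\beta}/2\le|\xi|\le t^{-\gamma}$. If $\gamma>\beta$, it vanishes for large $t$. Otherwise $\gamma>\alpha$, and the Hilbert--Schmidt norm of $\chi_tm_{t,0}(p)$ is $O(t^{n(\alpha-\gamma)/2})$. In either case $\|\chi_tm_{t,0}(p)\|\to0$. Since $h$ is bounded, this piece contributes $o(1)$ to \eqref{eq:claim}.

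\emph{The other pieces.} Fix an integer $k\ge\sigma/(1-2\gamma)$. The derivatives of order $j$ of each factor of $m_{t,\nu}$ are $O(|\xi|^{-j})$, uniformly in $t$. On $\supp m_{t,\nu}$ we have $|\xi|\ge t^{-\gamma}/2$, and therefore
\[
|(\nu\cdot\nabla)^jm_{t,\nu}|\lesssim t^{\gamma j}\quad(0\le j\le k),\qquad
\nu\cdot v(\xi)\ge ct^{-\gamma},\quad c:=\frac1{8\sqrt n}.
\]
Also $\chi_t$ is supported in $\{\nu\cdot x\ge-t^\alpha\}$. Since $\alpha<1-\gamma$, we have $t^\alpha\le cst^{-\gamma}/2$ for large $t$ and all $s\ge t$. So Lemma~\ref{lem:half} applies to a fixed multiple of $m_{t,\nu}$, with $a=-t^\alpha$, $\rho=cst^{-\gamma}/4$ and $L=t^\gamma$. It gives
\[
\|\chi_tm_{t,\nu}(p)e^{is\omega}\jap{x}^{-\sigma}\|
\lesssim(t^\gamma/s)^\sigma+(t^{2\gamma}/s)^k\lesssim(t^\gamma/s)^\sigma\qquad(s\ge t),
\]
where we used $(t^{2\gamma}/s)^k\le s^{-k(1-2\gamma)}\le s^{-\sigma}$. By \eqref{eq:frozen},
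\[
\|\chi_tm_{t,\nu}(p)(h(t)-h_+)\|\lesssim E_u\,t^{1-\sigma(1-\gamma)}.
\]
This tends to zero because $\gamma<1-1/\sigma$, and \eqref{eq:claim} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Now $m_t$ is a dilate of a fixed test function and is supported in $|\xi|\le t^\beta$. So $m_t(p)$ maps $H^{-n}$ to $L^2$, and it is bounded on $L^1$ uniformly in $t$. By \eqref{eq:disp},
\[
\|F_\alpha(t)e^{is\omega}f(s)\|\le\|\chi_t\|_{L^2}\|e^{is\omega}m_t(p)f(s)\|_{L^\infty}
\lesssim E_1\,t^{(n\alpha+(n+2)\beta)/2}s^{-n/2}.
\]
Since $n\ge3$, inequality \eqref{eq:frozen} yields
\[
\|F_\alpha(t)(h(t)-h_+)\|\lesssim E_1\,t^{(n\alpha+(n+2)\beta-(n-2))/2}\to0 .\qedhere
\]
\end{proof}

\section{Proof of the weak localization}\label{sec:weak}

Assumptions~\ref{asp:global} and~\ref{asp:local} hold throughout this section.

\subsection{Forward and backward waves}
In a half-space far from the origin, a wave that moves outward fast enough will not meet the interaction in the future. Any other wave has not met it since time $0$. We apply \eqref{eq:future} to the first kind and \eqref{eq:past} to the second.

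\begin{proposition}\label{prop:ext}
As $t\to\infty$, $\|\one_{|x|>R(t)}\,r(t)\|\to0$.
\end{proposition}

\begin{proof}
Set
\[
a:=\frac{R(t)}{\sqrt n},\qquad \lambda:=\frac a{10t},\qquad k:=\lceil\sigma\log t\rceil .
\]
Take $t$ so large that $a\le t$ and $k\ge\sigma$. The $2n$ half-spaces $\{\pm x_j\ge a\}$ cover $\{|x|>R(t)\}$ and are all treated in the same way. We show that $\|\one_{x_1\ge a}r(t)\|\to0$.

\emph{The splitting.} Fix a probability density $\varphi\in C_c^\infty((0,1))$ and put $C_0:=\|\varphi'\|_{L^1}\ge2$. Let $g$ be the convolution of $\one_{[1,\infty)}$ with $k$ copies of $k\varphi(k\,\cdot)$. Then $0\le g\le1$, with $g=0$ on $(-\infty,1]$ and $g=1$ on $[2,\infty)$. Placing each derivative on a different factor gives $|g^{(j)}|\le(C_0k)^j$ for $j\le k$. Write $\xi=(\xi_1,\xi')$ and $q:=\xi_1/\jap{\xi'}$, with $q=\xi_1$ if $n=1$. Define
\[
m^+(\xi):=g(q/\lambda),\qquad m^-:=1-m^+,\qquad K^\pm:=\one_{x_1\ge a}\,m^\pm(p).
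\]
Then $|\partial_1^jm^\pm|\le L^j$ for $0\le j\le k$, where $L:=C_0k/\lambda\ge2k$. Since $v_1(\xi)=q/\jap{q}$, we have
\[
v_1\ge\lambda/2\ \text{ on }\supp m^+,\qquad v_1\le2\lambda\ \text{ on }\supp m^- .
\]

\emph{The free flow.} Let $\rho(s):=(a+\lambda|s|)/4$ and $\theta\in[1,2]$. Condition \eqref{eq:sep} holds in the following two cases:
\begin{align*}
a+\theta sv_1&\ge a+\lambda s/2\ge2\rho(s)&&\text{on }\supp m^+,\text{ for }s\ge0,\\
a+\theta sv_1&\ge a-4\lambda t=\tfrac35a\ge2\rho(s)&&\text{on }\supp m^-,\text{ for }-t\le s\le0 .
\end{align*}
Because $\mu\ge1/2$, we have $L/\rho(0)=40C_0kt/a^2\lesssim1/\log t$. This ratio is at most $e^{-1}$ for large $t$, and then
\[
\Bigl(\frac L{\rho(s)}\Bigr)^k\le e^{-k}\Bigl(\frac{\rho(0)}{\rho(s)}\Bigr)^k
\le t^{-\sigma}\Bigl(\frac{\rho(0)}{\rho(s)}\Bigr)^\sigma\le\rho(s)^{-\sigma}.
\]
So in both cases Lemma~\ref{lem:half} gives
\begin{equation}\label{eq:Kpm}
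\|K^\pm e^{is\omega}\jap{x}^{-\sigma}\|\le3\rho(s)^{-\sigma}.
\end{equation}

\emph{Conclusion.} We have $\one_{x_1\ge a}=K^++K^-$. Use \eqref{eq:future} for $K^+$ and \eqref{eq:past} for $K^-$. By \eqref{eq:Kpm},
\[
\|\one_{x_1\ge a}r(t)\|\le\|K^-e^{-it\omega}r(0)\|+3E_u\int_\R\rho(s)^{-\sigma}\,ds .
\]
The integral is a constant times $ta^{-\sigma}$, which is $O((\log t)^{-\sigma})$ because $\mu\ge1/\sigma$. The operators $K^-e^{-it\omega}$ have norm at most $1$. By \eqref{eq:Kpm} with $s=-t$, they tend to zero on the dense subspace $\jap{x}^{-\sigma}L^2$, and hence strongly on $L^2$. So the first term tends to zero as well.
\end{proof}

\subsection{Proof of Theorem~\ref{thm3}}
The pair $\vec r(t):=\vu(t)-U_0(t,0)\Omega_\alpha^*\vu(0)$ corresponds to $r(t)$, and $\vu_{wlc}(t)$ corresponds to $\one_{|x|\le R(t)}r(t)$. Thus \eqref{eq:limit} is Proposition~\ref{prop:ext}.

The rest applies directly to complex solutions. By Theorem~\ref{thm1}, $\Omega_\alpha^*\vu(0)$ is a weak limit of vectors of norm at most $E$, so $\|\vec r(t)\|_\Hi\le2E$. Therefore
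\[
(\vu_{wlc}(t),\mathcal X^M\vu_{wlc}(t))_\Hi
=\int_{|x|\le R(t)}\jap{x}^M\bigl(|\jap{p}r_1(t)|^2+|r_2(t)|^2\bigr)\,dx
\le4E^2\jap{R(t)}^M,
\]
where $\vec r=(r_1,r_2)$. This is \eqref{eq:moments}.\qed

\section{Examples}\label{sec:examples}

We check the hypotheses for the two families of interactions considered in \cite{SW-KG}.

\begin{corollary}
Let $\vu$ be a solution of \eqref{KG} satisfying Assumption~\ref{asp:global}.
\begin{enumerate}
\item Let $n=1$ and $N=V(x,t)+b_1(x)u+b_2(x)u^2$, where $|V|+|b_1|+|b_2|\lesssim\jap{x}^{-\sigma}$ for some $\sigma>1$. Then Theorems~\ref{thm1} and~\ref{thm3} apply.
\item Let $n\ge3$ and $N=V(x,t)+\sum_{j=1}^Jc_j|u|^{q_j}$, where $V\in L^\infty_tL^2_x$, $c_j\in\R$ and $1\le q_j\le\frac{n+2}{n-2}$. Then Theorem~\ref{thm2} applies. In particular, $V$ may be a finite sum of $L^\infty_tL^2_x$ potentials moving along arbitrary paths.
\end{enumerate}
\end{corollary}

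\begin{proof}
In the first case, the embedding $H^1(\R)\subset L^\infty(\R)$ gives $\|\jap{x}^\sigma f(t)\|\lesssim E+E^2+E^3$. In the second case, $\|Vu\|_{L^1}\le E\|V\|_{L^\infty_tL^2_x}$. Moreover $\|u\|_{L^{q_j+1}}\lesssim E$ by Sobolev's inequality, since $2\le q_j+1\le\frac{2n}{n-2}$.
\end{proof}

\end{document}
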